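\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{A short proof that the Regge poles determine a warped ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Borthwick, Boussa\"id and Daud\'e that a warped ball is determined by its Regge poles. First, the identity $J_{-k}=(-1)^kJ_k$ for Bessel functions forces a Regge pole between any two consecutive large negative integers. Secondly, Blaschke's condition and Plancherel's formula show that these poles already determine the warping function. The non-real poles, the multiplicities and the boundary values of the warping function are not needed.
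\end{abstract}

\section{Introduction}

\subsection{Warped balls and the inverse problem}

This paper concerns the inverse problem introduced by Borthwick, Boussa\"id and Daud\'e in \cite{BBD22}, whose setting we first recall.

Fix an integer $n\geq2$ and an energy $\lambda>0$. A \emph{warped ball} is a manifold $[0,+\infty)\times K$ with metric $f(x)^2(\mathrm{d}x^2+g_K)$, where $(K,g_K)$ is compact of dimension $n-1$ and the warping function satisfies:
\begin{equation}\label{cf}\tag{CF}
f=e^{-x}+V>0,\qquad V\in C^1_c([0,+\infty)),\qquad V'\in W^{1,\infty}(0,+\infty).
\end{equation}
These are the hypotheses (CF1') and (CF2) of \cite{BBD22}. Separating variables in $-\Delta u=\lambda u$ leads to the equation:
\begin{equation}\label{eq:schro}
-v''+qv=-z^2v\quad\text{on }[0,+\infty),\qquad q=Q_f-\lambda e^{-2x},
\end{equation}
in which $z$ is the complex angular momentum and:
\begin{equation}\label{eq:Q}
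Q_f=\frac{(f^{\frac n2-1})''}{f^{\frac n2-1}}-\frac{(n-2)^2}{4}-\lambda\,(f^2-e^{-2x}).
\end{equation}
The function $Q_f$ is real and bounded. If $V$ is supported in $[0,a]$, so is $Q_f$.

For $\Re z>0$, equation \eqref{eq:schro} has a non-zero square integrable solution $v$, unique up to a factor, and the \emph{Weyl--Titchmarsh function} is $m(z)=v'(0)/v(0)$.

\begin{defi}[\cite{BBD22}]
A \textbf{Regge pole} of $f$ is a point of $\C$ at which the meromorphic continuation of $m$ has a pole.
\end{defi}

The existence of this continuation is reproved in Section~\ref{sec:jost}. The inverse problem is to recover $f$ from its Regge poles.

\subsection{The result and the strategy of its proof}

\begin{thm}\label{thm:main}
Let $f$ and $\tilde f$ satisfy \eqref{cf}. If their Regge poles coincide, then:
\[ Q_f=Q_{\tilde f}\qquad\text{and}\qquad f=\tilde f. \]
It is enough that, for some $R>0$, their Regge poles in the real interval $(-\infty,-R)$ coincide as sets.
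\end{thm}

This contains the main theorem of \cite{BBD22}, namely its Theorem~1. The proofs given there use all the poles with their multiplicities, and the conclusion $f=\tilde f$ is drawn under the additional hypotheses $f(0)=\tilde f(0)$ and $f'(0)=\tilde f'(0)$. Theorems~2 and~3 of \cite{BBD22}, which describe the poles and the function $m$ under an extra jump condition, are separate results that we do not revisit.

Let $\varphi(\cdot,z)$ be the solution of \eqref{eq:schro} with $\varphi(0,z)=0$ and $\varphi'(0,z)=1$. A tilde will mark the objects attached to $\tilde f$. The proof has two steps.
\begin{itemize}
\item \textbf{Step 1}: The Regge poles are the zeros of the Jost function $\psi(0,z)$. This function is positive at large integers $k$ and satisfies $\psi(0,-k)=(-1)^k\psi(0,k)$. It therefore has a zero $\alpha_k\in(-k-1,-k)$.
\item \textbf{Step 2}: At a common Regge pole, $q-\tilde q$ is orthogonal to $\varphi\tilde\varphi$. Since $\sum 1/|\alpha_k|=+\infty$, the orthogonality extends to every $z$. Plancherel's formula on a vertical line then gives $q=\tilde q$.
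\end{itemize}
Besides elementary facts on linear differential equations, we use only the series defining $J_z$, Blaschke's condition, the Riemann--Lebesgue lemma and Plancherel's formula.

\subsection{Bibliographical comments}

Two proofs are given in \cite{BBD22}. Both construct a transformation operator, estimate $J_z$ for large complex $z$, and recover the Jost function by Hadamard factorisation. The first then computes the norming constants and invokes Marchenko's inverse scattering theorem. The second, which requires the jump condition, recovers $m$ by contour integration as in \cite{BKW03} and invokes the Borg--Marchenko theorem. Hadamard factorisation and transformation operators also underlie the treatment of compactly supported potentials in \cite{Ko04,MSW10} and the more recent works \cite{Ar24,Sh26}. Our proof of Theorem~\ref{thm:main} uses none of these tools, and quotes no inverse spectral theorem.

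From \cite{BBD22} we take the normalisation of the Jost solution by a Bessel function. Real poles close to the negative integers were also found there, under the jump condition, by asymptotic analysis and Rouch\'e's theorem. Our contribution is to observe that a change of sign produces real poles with no such condition, and that they suffice for uniqueness. This is an effect of the tail $-\lambda e^{-2x}$: the resonances of a compactly supported potential always satisfy Blaschke's condition (see for instance \cite{BG26}).

The scheme of Step~2 is not new. Completeness of products of solutions goes back to Borg \cite{Bo46}, and was used systematically by Ramm under the name of Property~C \cite{Ra99a}. Ramm \cite{Ra99b} combined it with a M\"untz condition on the angular momenta to recover a potential from part of its phase shifts; see also \cite{DN16}. Horv\'ath \cite{Ho05} characterised the sets of eigenvalues, taken from varying boundary conditions, that determine a potential on an interval. Proposition~\ref{prop:complete} is thus a statement of a known type. We prove it directly, absorbing the error term by means of a large exponential weight, in the spirit of Carleman estimates and of \cite{SU87}.

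\subsection{Outline of the paper}

Section~\ref{sec:prelim} lists the facts we need on Bessel functions and proves the completeness result. Section~\ref{sec:jost} produces the real Regge poles, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:inverse}.

\section{Preliminary results}\label{sec:prelim}

Primes denote derivatives in $x$. Solutions of \eqref{eq:schro} have a locally Lipschitz derivative and satisfy the equation almost everywhere. Recall that if the Cauchy data of a solution at one point are entire in $z$, then so are its Cauchy data at every point.

\subsection{Three facts on Bessel functions}

When $Q_f=0$, the substitution $t=\sqrt\lambda e^{-x}$ turns \eqref{eq:schro} into Bessel's equation. One solution is therefore:
\[
\psi_0(x,z)=J_z(\sqrt\lambda e^{-x}),\qquad
J_z(t)=\sum_{j\geq0}\frac{(-1)^j}{j!\,\Gamma(z+j+1)}\Big(\frac t2\Big)^{z+2j}.
\]
Since $1/\Gamma$ is entire and vanishes exactly at $0,-1,-2,\dots$, the series shows that:
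\begin{itemize}
\item[(B1)] $\psi_0$ and $\psi_0'$ are entire in $z$ and real for real $z$, and $\psi_0(\cdot,z)$ is a non-zero solution for every $z\in\C$;
\item[(B2)] for fixed $z$ with $\Re z>0$, one has $\psi_0\sim c_ze^{-zx}$ and $\psi_0'\sim-zc_ze^{-zx}$ as $x\to+\infty$, where $c_z=(\sqrt\lambda/2)^z/\Gamma(z+1)$;
\item[(B3)] $\psi_0(x,-k)=(-1)^k\psi_0(x,k)$ for $k\in\N$ (drop the first $k$ terms, which vanish, and shift the index).
\end{itemize}

\subsection{Completeness of products of solutions}

In this paragraph $q$ and $\tilde q$ are any bounded potentials on an interval $[0,a]$, and $L>0$ is a bound for their $L^1(0,a)$ norms. The solutions $\varphi$ and $\tilde\varphi$ are entire in $z$. They are also \emph{even} in $z$, because their Cauchy problems only involve $z^2$. We begin with a standard estimate.

\begin{lemm}\label{lemm:phi}
Let $y=2ze^{-zx}\varphi(x,z)$ and $y_0=1-e^{-2zx}$. For $x\in[0,a]$, $\Re z\geq0$ and $|z|\geq2L$:
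\[ |y_0|\leq2,\qquad |y|\leq4,\qquad |y-y_0|\leq\frac{4L}{|z|}. \]
The same bounds hold for $\tilde y=2ze^{-zx}\tilde\varphi(x,z)$.
\end{lemm}

\begin{proof}
The first bound is clear. Variation of constants gives:
\[ y(x)=y_0(x)+\frac1{2z}\int_0^x\big(1-e^{-2z(x-s)}\big)q(s)y(s)\dd s. \]
If $S=\max_{[0,a]}|y|$, the last term has modulus at most $LS/|z|\leq S/2$. Hence $S\leq4$, and the third bound follows.
\end{proof}

\begin{prop}\label{prop:complete}
Let $0<t_1<t_2<\cdots$ tend to infinity, with $\sum1/t_k=+\infty$. Suppose that $p\in L^\infty(0,a)$ satisfies:
\begin{equation}\label{eq:orth}
\int_0^a p(x)\varphi(x,z)\tilde\varphi(x,z)\dd x=0
\end{equation}
for $z=t_1,t_2,\dots$ Then $p=0$ almost everywhere.
\end{prop}

\begin{proof}
Consider the entire function:
\[ G(z)=4z^2\int_0^a p\,\varphi\tilde\varphi\dd x=\int_0^a p\,e^{2zx}\,y\tilde y\dd x. \]
By Lemma~\ref{lemm:phi}, $e^{-2az}G(z)$ is bounded on the half-plane $\Re z>2L$. The map $w=(z-2L-1)/(z-2L+1)$ sends this half-plane onto the unit disc and, for large $k$, sends $t_k$ to a point $w_k$ with $1-|w_k|=2/(t_k-2L+1)$. These numbers have an infinite sum. However, Blaschke's condition \cite[Theorem 15.23]{Ru87} states that the zeros of a bounded holomorphic function on the disc satisfy $\sum(1-|w_k|)<+\infty$, unless the function vanishes identically. Hence $G\equiv0$.

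Extend $p$ to an even function on $[-a,a]$ and set, for $\tau>2L$:
\[ P(z)=\int_{-a}^a p(x)e^{2zx}\dd x,\qquad N_\tau=\|p\,e^{2\tau x}\|_{L^2(-a,a)}. \]
Since $e^{2zx}y_0^2=e^{2zx}+e^{-2zx}-2$ and $G\equiv0$, we have:
\[ P(z)-P(0)=\int_0^a p\,e^{2zx}y_0^2\dd x=\int_0^a p\,e^{2zx}\,(y_0^2-y\tilde y)\dd x. \]
On the line $z=\tau+i\xi$, $\xi\in\R$, Lemma~\ref{lemm:phi} gives:
\[ |y_0^2-y\tilde y|\leq|y_0|\,|y_0-\tilde y|+|\tilde y|\,|y_0-y|\leq\frac{24L}{|z|}. \]
So, by the Cauchy--Schwarz inequality, with $C=24L\sqrt a$:
\[ |P(\tau+i\xi)-P(0)|\leq\frac{CN_\tau}{\sqrt{\tau^2+\xi^2}}. \]
Letting $\xi\to+\infty$, the Riemann--Lebesgue lemma shows that $P(0)=0$. Plancherel's formula now yields:
\[
\pi N_\tau^2=\int_\R|P(\tau+i\xi)|^2\dd\xi\leq C^2N_\tau^2\int_\R\frac{\mathrm{d}\xi}{\tau^2+\xi^2}=\frac{C^2}{\tau}\,\pi N_\tau^2.
\]
Choosing $\tau>\max(2L,C^2)$, we obtain $N_\tau=0$, that is $p=0$.
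\end{proof}

\section{The Jost function and the real Regge poles}\label{sec:jost}

Let $f$ satisfy \eqref{cf}, with $V$ supported in $[0,a]$. The \emph{Jost solution} $\psi(\cdot,z)$ is the solution of \eqref{eq:schro} that equals $\psi_0(\cdot,z)$ on $[a,+\infty)$. It is determined by the Cauchy data of $\psi_0$ at $x=a$, and the equation is real for real $z$ and unchanged under $z\mapsto-z$. Consequently $\psi$ inherits (B1), (B2) and (B3).

\begin{lemm}\label{lemm:sign}
If $k$ is a positive integer and $k^2>\|q\|_\infty$, then $(-1)^k\psi(0,-k)>0$.
\end{lemm}

\begin{proof}
By (B2), the real solution $u=\psi(\cdot,k)$ is positive for large $x$, and $u$ and $u'$ decay exponentially. If $u$ vanished at some $x_0\geq0$, we would have:
\[ 0=\big[uu'\big]_{x_0}^{+\infty}=\int_{x_0}^{+\infty}\big(u'^2+(q+k^2)u^2\big)\dd x>0. \]
Thus $u>0$ on $[0,+\infty)$, and (B3) gives $(-1)^k\psi(0,-k)=u(0)>0$.
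\end{proof}

\begin{coro}\label{coro:poles}
The function $m$ continues meromorphically to $\C$, and the Regge poles are exactly the zeros of $\psi(0,\cdot)$. For each positive integer $k$ with $k^2>\|q\|_\infty$, there is a Regge pole $\alpha_k\in(-k-1,-k)$.
\end{coro}

\begin{proof}
By (B2), $m(z)=\psi'(0,z)/\psi(0,z)$ for $\Re z>0$. This is a quotient of entire functions, and the denominator is not identically zero by Lemma~\ref{lemm:sign}. The two functions have no common zero, since $\psi(\cdot,z)$ is never the zero solution. This proves the first assertion. The second follows from Lemma~\ref{lemm:sign} and the intermediate value theorem.
\end{proof}

\section{Solution of the inverse problem}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $a>0$ such that $f=\tilde f=e^{-x}$ on $[a,+\infty)$. For all large $k$, the pole $\alpha_k$ of $f$ given by Corollary~\ref{coro:poles} is also a Regge pole of $\tilde f$. For $z=\alpha_k$, the solutions $\psi$ and $\tilde\psi$ therefore both vanish at $x=0$. As they also agree on $[a,+\infty)$:
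\[ \int_0^a(q-\tilde q)\,\psi\tilde\psi\dd x=\big[\psi'\tilde\psi-\psi\tilde\psi'\big]_0^a=0. \]
Being non-zero solutions that vanish at $0$, $\psi$ and $\tilde\psi$ are non-zero multiples of $\varphi$ and $\tilde\varphi$. So $p=q-\tilde q$ satisfies \eqref{eq:orth} at $z=\alpha_k$ and, by evenness, at $z=-\alpha_k\in(k,k+1)$. Proposition~\ref{prop:complete} gives $q=\tilde q$ on $[0,a]$, hence $Q_f=Q_{\tilde f}$.

It remains to recover $f$. If $n=2$, then \eqref{eq:Q} reads $Q_f=-\lambda(f^2-e^{-2x})$, and $f=\tilde f$ by positivity. If $n\geq3$, then \eqref{eq:Q} shows that $h=f^{\frac n2-1}$ and $\tilde h=\tilde f^{\frac n2-1}$ both solve:
\[ h''=\Big(q+\frac{(n-2)^2}{4}\Big)h+\lambda h^{\frac{n+2}{n-2}}. \]
By the mean value theorem, their difference satisfies $(h-\tilde h)''=b\,(h-\tilde h)$ on $[0,a]$ for some $b\in L^\infty(0,a)$. It has zero Cauchy data at $x=a$, so $h=\tilde h$ and $f=\tilde f$.
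\end{proof}

\begin{rema}
The proof only requires $\alpha_k$ to be a Regge pole of $\tilde f$ for $k$ in a set $\mathcal K$ such that $\sum_{k\in\mathcal K}1/k=+\infty$.
\end{rema}

\begin{rema}
As in \cite{BBD22}, we have assumed $\lambda>0$. For $\lambda=0$ there may be no real poles, and the equality $Q_f=Q_{\tilde f}$, given all the poles with their multiplicities, is Korotyaev's theorem \cite{Ko04}. It too follows from Proposition~\ref{prop:complete}. Taking $\psi_0=e^{-zx}$ and computing the Wronskian of $\psi$ and $\varphi$ at $0$ and at $a$, we find:
\[ \psi(0,z)=e^{-az}\big(\varphi'(a,z)+z\varphi(a,z)\big)=1+\int_0^ae^{-zx}q(x)\varphi(x,z)\dd x. \]
By Lemma~\ref{lemm:phi} and the evenness of $\varphi$, this function is of exponential type and tends to $1$ as $z\to+\infty$, so its zeros determine it by Hadamard's theorem. The even and odd parts of $e^{az}\psi(0,z)$ then determine $\varphi'(a,z)$ and $\varphi(a,z)$. Hence $\int_0^a(q-\tilde q)\varphi\tilde\varphi\dd x=[\varphi'\tilde\varphi-\varphi\tilde\varphi']_0^a=0$ for every $z$, and $q=\tilde q$.
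\end{rema}

\end{document}
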